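# Sharp Conditions for Slepton Non-Universality in the Flavor-Effective MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that flavor-blind supersymmetry breaking turns non-universal at tree level once the flavor messengers are integrated out. We determine when this happens, for any messenger sector and to all orders in the flavon expectation values. If the universal parameters satisfy $|A_0-B_0|\le m_0$, the soft terms stay universal in the tree-level ground state, even when the flavons have flat directions. This threshold is sharp, and minimal supergravity lies on it. When a mismatch does occur, it can only lower the slepton masses. For Froggatt–Nielsen models we characterize the attainable soft terms and prove a sharp sum rule. We apply the results to models based on $\Delta(27)$, $A_4$ and $S_3$.

## 1 Introduction

With no superpartners seen at the LHC, rare muon decays are among the best probes of heavy sleptons. The limit ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$ [5] reaches several TeV, but only if the slepton sector violates flavor. It therefore matters how much flavor violation a theory of the Yukawa couplings must produce.

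López-Ibáñez, Melis, Pérez and Vives [1], following [2], studied this question in theories with two properties:

- The Yukawa couplings arise from flavons and heavy messengers at a scale $\Lambda_f$, where a symmetry $\mathcal G_f$ is broken.
- Supersymmetry breaking is transmitted universally at a higher scale.

By counting spurion insertions they obtained

$$A_{ij}\sim(2N+1)\,a_0Y_{ij},\qquad m^2_{ij}\sim(N_{\rm in}N_{\rm out}+1)\,m_0^2K_{ij},\tag{1.1}$$

where the $N$'s count flavons. The second factor was later changed to $(2N_{\rm in}-1)(2N_{\rm out}-1)+1$ [3], and the method was applied to further models [3,4].

An older literature points the other way. Hall, Lykken and Weinberg showed that universality survives the removal of heavy fields [6]. General tree-level matching was developed in [7–9], where [9] explicitly excludes light singlets. Flavon $F$-terms are known to spoil universality [11], to be suppressed for suitable superpotentials [12], and to vanish in an $A_4$ model with $A_0=B_0$ [13]. The difficult case is that of flavons with large expectation values along flat directions, and all three models of [1] are of this kind.

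In this work we treat that case in general. Result 1 is a closed form of the known matching [7–10], which we derive because it corrects (1.1) and underlies the rest. To our knowledge, the following are new:

- a universality theorem for flat directions, with a sharp threshold (Result 2);
- a characterization of the soft terms of all Froggatt–Nielsen messenger sectors (Result 3);
- the corrected soft terms of the three models.

All results are at tree level. We do not recompute the exclusion plots of [1].

Section 2 contains the general results. Sections 3–5 treat the three models, and Section 6 concludes. The $A_4$ power counting is proved in the Appendix.

## 2 The Mechanism to All Orders

### 2.1 Integrating out the messengers

Collect the flavons and driving fields in $\phi$, and the MSSM fields and messengers in $y$. The Kähler potential is canonical, $\mathcal G_f$ is not gauged, and

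$$W=W_f(\phi)+\tfrac12\,y^T\mathcal M(\phi)\,y+\tfrac16\,\lambda(y,y,y).\tag{2.1}$$

Here $W_f$ and $\mathcal M$ are polynomials, and $\lambda$ is a constant symmetric trilinear form. Near the vacuum $\mathcal M$ has constant rank. Its kernel consists of the MSSM fields, and its smallest nonzero singular value is $M\sim\Lambda_f$. We leave aside the $\mu$ term.

With $z=(\phi,y)$, a flavor-blind spurion produces

$$V=|\partial W|^2+m_0^2|z|^2+\left(cW+\kappa\,z\cdot\partial W+{\rm h.c.}\right).\tag{2.2}$$

The trilinear, bilinear and linear soft parameters are $A_0=c+3\kappa$, $B_0=c+2\kappa$ and $C_0=c+\kappa$. Thus

$$\kappa=A_0-B_0 .$$

Minimal supergravity has $|\kappa|=m_0$. We write $m$ for the soft scale and define the effective flavon $F$-term

$$v_i=\kappa\phi_i+\overline{\partial_iW_f}.\tag{2.3}$$

A dot denotes the holomorphic derivative $\partial_v=v_i\,\partial/\partial\phi_i$. At fixed $\phi$, the $y$-dependent part of (2.2) is

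$$\left|\mathcal My+\tfrac12\lambda(y,y,\cdot)\right|^2+m_0^2|y|^2+\left[\tfrac12y^T(B_0\mathcal M+\dot{\mathcal M})y+\tfrac16A_0\lambda(y,y,y)+{\rm h.c.}\right].\tag{2.4}$$

We have dropped a quartic term from the flavon $F$-terms. Like flavon exchange, it cannot affect masses or trilinears.

Let the columns of $E(\phi)$ be a holomorphic basis of $\ker\mathcal M$. The effective Kähler metric and holomorphic couplings are $K=E^\dagger E$ and $\mathcal Y=\lambda(E,E,E)$. Define

$$U=EK^{-1/2},\qquad P=UU^\dagger,\qquad Y=\lambda(U,U,U),\qquad b=(1-P)\dot EK^{-1/2}.$$

Differentiating $\mathcal ME=0$ gives $\dot{\mathcal M}U=-\mathcal Mb$, and hence $U^T\dot{\mathcal M}U=0$.

Now write $y=Ua+h$, with $U^\dagger h=0$, $a\sim m$ and $h\sim m^2/M$. Put $\eta=\mathcal Mh$ and $J=\frac12\lambda(Ua,Ua,\cdot)$. Up to $O(m^5/M)$, Eq. (2.4) becomes

$$|\eta+J|^2+m_0^2|a|^2+\left[\tfrac16A_0Y(a,a,a)-\eta^Tba+{\rm h.c.}\right].$$

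The vector $\eta$ ranges over the subspace $U^T\eta=0$, which contains $\overline{ba}$. Let $J_h$ be the projection of $J$ on this subspace. The minimum lies at $\eta=\overline{ba}-J_h$ and equals

$$|J-J_h|^2+m_0^2|a|^2-|ba|^2+\left[\tfrac16A_0Y(a,a,a)+J^Tba+{\rm h.c.}\right].$$

The first term is the supersymmetric quartic coupling. The others give the soft terms.

**Result 1.** *To all orders in $\phi/M$, and up to relative corrections $O(m/M)$,*

$$m^2=m_0^2-\Delta,\qquad \Delta=b^\dagger b,\qquad A=A_0Y+\lambda(b,U,U)+\lambda(U,b,U)+\lambda(U,U,b).\tag{2.5}$$

Set $\Gamma=K^{-1}\partial_vK$, so that $(1-P)\dot E=\dot E-E\Gamma$. For the coupling $Y_{ij}\ell_ie^c_jH_d$, Eq. (2.5) then takes the familiar supergravity form [10]:

$$\Delta=K^{-1/2}\left(\bar\partial_v\partial_vK-\bar\partial_vK\,K^{-1}\partial_vK\right)K^{-1/2},\tag{2.6}$$

$$A=A_0Y+K_H^{-1/2}\,(K_L^{-1/2})^T\left(\dot{\mathcal Y}-\Gamma_L^T\mathcal Y-\mathcal Y\Gamma_R-\Gamma_H\mathcal Y\right)K_R^{-1/2}.\tag{2.7}$$

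The factorized form (2.5) has two immediate consequences. First, $\Delta$ is positive semidefinite, so messengers only lower slepton masses and

$$|\Delta_{ij}|^2\le\Delta_{ii}\Delta_{jj}.\tag{2.8}$$

Second, if $\|\lambda\|$ is the maximum of $|\lambda|$ on unit vectors, then

$$|A_{ij}-A_0Y_{ij}|\le\|\lambda\|\left(\sqrt{\Delta_{L,ii}}+\sqrt{\Delta_{R,jj}}+\sqrt{\Delta_H}\right).$$

Scalar masses equal to $m_0$ therefore force proportional trilinears.

To compare with (1.1), suppose that $v_i=\kappa\phi_i$ for some flavons, which we call *sliding*, and $v_i=0$ for the rest. To lowest order in the Kähler correction $C=K-1$,

$$A_{ij}=(A_0+N\kappa)Y_{ij},\qquad m^2_{ij}=m_0^2\delta_{ij}-N_{\rm in}N_{\rm out}|\kappa|^2C_{ij},\tag{2.9}$$

where only sliding flavons are counted. The $N+1$ vertices of a Yukawa supergraph each contribute $A_0$, but its $N$ heavy propagators each contribute $-B_0$. The factor $2N+1$ thus corresponds to $B_0=-A_0$ with all flavons sliding. The soft Lagrangian $m_0W$ written in [1] has $\kappa=0$ instead. The mass correction has the opposite sign to those of [1,3], and its scale is $|\kappa|^2$ rather than $m_0^2$.

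As an example, take $W=\bar\chi(M\chi+\phi\psi)+\lambda\chi\ell H_d$ with $\phi$ sliding and $\varepsilon=|\phi/M|$. Then

$$\frac AY=A_0+\frac{\kappa}{1+\varepsilon^2},\qquad m_\psi^2=m_0^2-\frac{|\kappa|^2\varepsilon^2}{(1+\varepsilon^2)^2}.\tag{2.10}$$

### 2.2 The flavon vacuum

All non-universality is controlled by $v$, which the flavon potential determines. At $y=0$,

$$V=|v|^2+(m_0^2-|\kappa|^2)|\phi|^2+(cW_f+{\rm h.c.}).\tag{2.11}$$

Differentiating, and using $\partial_iW_f=\bar v_i-\bar\kappa\bar\phi_i$, we find that every stationary point obeys

$$(\partial_i\partial_jW_f)\,v_j+C_0\bar v_i=(\bar\kappa C_0-m_0^2)\,\bar\phi_i .$$

Let $m_{\tilde\phi}$ be the lightest fermion mass of the flavon sector, the smallest singular value of $\partial_i\partial_jW_f$. If $m_{\tilde\phi}>|C_0|$, then without any expansion

$$|v|\le\frac{|m_0^2-\bar\kappa C_0|}{m_{\tilde\phi}-|C_0|}\,|\phi|.\tag{2.12}$$

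Since $\|b\|\le\|\dot{\mathcal M}\|/M$, the mismatch decouples as the flavons become heavy. This is a quantitative form of the conclusions of [6,12]. An unsuppressed mismatch needs a flavon multiplet at the soft scale.

Consider therefore a branch $\mathcal V$ of supersymmetric vacua that is a closed, connected complex submanifold. Call a point *regular* if all directions normal to $\mathcal V$ have masses of order $\Lambda_f$. We assume that regular points are dense.

Near a regular point, displace $\phi$ by a normal vector $n\sim m$. To leading order $v$ changes by $\overline{W_f''n}$. Because $W_f''$ is symmetric and its kernel is the tangent space, this vector sweeps out the whole normal space. The other terms of (2.11) change only by $O(m^3\Lambda_f)$. Minimizing over $n$ thus removes the normal part of $v$. With $P_T$ the orthogonal projector on the tangent space,

$$v=\kappa P_T\phi,\qquad V_{\rm eff}={\rm const}+(m_0^2-|\kappa|^2)|\phi|^2+|\kappa|^2|P_T\phi|^2 .\tag{2.13}$$

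For $\kappa=0$ there is no mismatch at any regular point. In general, by the tree-level ground state we mean the lowest point of $V_{\rm eff}$.

Since $\mathcal V$ is closed, $|\phi|^2$ attains its minimum on $\mathcal V$ at some point $\phi_*$, and there $P_T\phi_*=0$. For $|\kappa|\le m_0$ it follows that

$$V_{\rm eff}(\phi)-V_{\rm eff}(\phi_*)=(m_0^2-|\kappa|^2)\left(|\phi|^2-|\phi_*|^2\right)+|v|^2\ \ge\ |v|^2.\tag{2.14}$$

A point with $v\ne0$ therefore lies strictly above $\phi_*$, and above the regular points close to $\phi_*$.

Now let $|\kappa|>m_0>0$, and choose an integer $n$ with $(n-1)|\kappa|>(n+1)m_0$. Take

$$W_f=\sum_{k=1}^{n-1}X_k\left(\mu_k\phi_{k+1}-g_k\phi_1\phi_k\right).\tag{2.15}$$

Its vacua form the regular curve $X_k=0$, $\phi_k=c_kt^k$. The ratios $g_k/\mu_k$ can be chosen to give any nonzero $c_k$. The tangent vector is $(k\phi_k)$, so with $S_j=\sum_kk^j|\phi_k|^2$,

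$$v_k=\kappa\,\frac{S_1}{S_2}\,k\phi_k,\qquad V_{\rm eff}=S_0\left[m_0^2-|\kappa|^2\left(1-\frac{S_1^2}{S_0S_2}\right)\right].$$

Choose the curve to pass through a point with $|\phi_1|^2=n|\phi_n|^2$ and the other $\phi_k$ small. There the bracket is arbitrarily close to $m_0^2-|\kappa|^2(n-1)^2/(n+1)^2$, which is negative. On the other hand, $V_{\rm eff}$ vanishes at $t=0$ and tends to $+\infty$ at large $|t|$. Its minimum therefore has $t\neq0$, and hence $v\ne0$. Coupling $\phi_1$ to a messenger as in (2.10) gives $\Delta\ne0$.

**Result 2.** *If $|A_0-B_0|\le m_0$, then every regular tree-level ground state has*

$$m^2=m_0^2,\qquad A=A_0Y$$

*at leading order in $m/\Lambda_f$, for any flavor group, messenger sector and number of flat directions. For every $|A_0-B_0|>m_0>0$ there is a renormalizable model whose ground state is non-universal.*

Equation (2.14) also shows what it takes to evade the first statement. If a further potential $\delta V$ moves the lowest point to $\phi$, then $|v|^2\le\delta V(\phi_*)-\delta V(\phi)$. A mismatch with $|v|\sim m\Lambda_f$ thus requires either a metastable vacuum or a correction as large as the tree-level potential, as in radiative symmetry breaking.

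### 2.3 The attainable soft terms

Suppose now that $v\ne0$, and that the $y$-dependent part of $W$ has an exact or accidental $U(1)$ symmetry. Let $y$ have integer charges $Q$, let $\phi_i$ have charge $-n_i$, and assume $v_i=\hat\kappa\,n_i\phi_i$. This covers every single-flavon Froggatt–Nielsen model, whatever fixes its vacuum, as well as (2.15).

Invariance implies that the kernel of $\mathcal M$ at $s^{n_i}\phi_i$ is $s^{-Q}\ker\mathcal M(\phi)$. Hence $b=-\hat\kappa(1-P)QU$.

Let $\Pi_q$ project on charge $q$, and define for each chirality

$$\rho_q=U^\dagger\Pi_qU\succeq0,\qquad \sum_q\rho_q=1,\qquad \bar Q=\sum_qq\rho_q .$$

Then $b=-\hat\kappa(QU-U\bar Q)$. When this is inserted in the trilinear of (2.5), the $QU$ terms cancel because $\lambda$ is invariant. We obtain

$$\Delta=|\hat\kappa|^2\Big(\sum_qq^2\rho_q-\bar Q^2\Big),\qquad A=A_0Y+\hat\kappa\left(\bar Q_L^TY+Y\bar Q_R+\bar Q_HY\right).\tag{2.16}$$

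The trilinears measure the mean charge of the light states, extending the charge dependence known from [11,15]. The soft masses measure its variance.

Conversely, take any positive definite $3\times3$ matrices $\rho_q$, with $q_-\le q\le q_+$, that sum to 1. Introduce three fields $\psi_q$ of each charge, one flavon of charge $-1$, and

$$W=\sum_{q=q_-}^{q_+-1}\bar\psi_q^T\left(\phi\,\psi_{q+1}-\langle\phi\rangle\,\rho_{q+1}^{1/2}\rho_q^{-1/2}\psi_q\right).$$

The light states are $\psi_q=\rho_q^{1/2}a$, so they reproduce the given $\rho_q$. (This is Naimark's dilation, realized by a messenger chain.) Do this for both chiralities, with $q_-\le0\le q_+$. A neutral Higgs coupled to the $q=0$ fields with matrix $[(\rho_0^L)^{-1/2}]^T\,Y\,(\rho_0^R)^{-1/2}$ then gives any prescribed $Y$.

**Result 3.** *In every such model the soft terms have the form (2.16). For a neutral Higgs and any $Y$, every pair of positive definite families $\rho_q^L,\rho_q^R$ as above is realized by a renormalizable model. These families are dense among the positive semidefinite ones, so (2.16) describes the closure of the attainable set exactly.*

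The general constraints follow at once. For integer $j$, both $(q-j)(q-j-1)$ and $(q-q_-)(q_+-q)$ are nonnegative on the charges present. Summing them against $\rho_q$ gives

$$(\bar Q-j)(j+1-\bar Q)\ \preceq\ \Delta/|\hat\kappa|^2\ \preceq\ (\bar Q-q_-)(q_+-\bar Q).\tag{2.17}$$

The upper bound is the Bhatia–Davis inequality [16]. Both bounds are saturated when only two adjacent charges occur.

Let $g(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. Evaluating the lower bound on each eigenvector of $\bar Q$, with eigenvalue $\bar q_a$, gives ${\rm tr}\,\Delta\ge|\hat\kappa|^2\sum_ag(\bar q_a)$.

The function $g$ is subadditive. Indeed, $g(x+x')=g(x)+g(x')-2xx'$ for $x,x'\ge0$ with $x+x'\le1$, and the other cases follow because $g$ is even and periodic.

Without Higgs messengers $\bar Q_H$ is an integer. For invertible $Y$, Eq. (2.16) then gives the sum rule

$$6m_0^2-{\rm tr}\,(m_L^2+m_R^2)\ \ge\ |\hat\kappa|^2\,g(\nu),\qquad \nu=\frac{{\rm tr}(Y^{-1}A)-3A_0}{\hat\kappa}\in\mathbb R.\tag{2.18}$$

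It contains no messenger parameter, and the example (2.10) saturates it.

Finally, running above $\Lambda_f$ turns $m_0^2$ and $\kappa$ into $\mathcal G_f$-invariant matrices $\mathsf m^2$ and $\mathsf k$. The derivation of Result 1 then gives $m^2=U^\dagger\mathsf m^2U-b'^\dagger b'$, with $b'=b-(1-P)\mathsf kU$. Flavor violation can therefore reappear even for $v=0$. This radiative effect [14] is not included below.

In the three models that follow, the minimum of (2.13) has massless charged leptons, so an additional effect must fix the flat directions. As in [1], we take the desired vacuum as given and keep the matter and messenger soft terms universal.

## 3 A $\Delta(27)$ Model

The flavons of Ref. [17] have no driving superpotential. Treating its $U(1)$ as global, we have $v=\kappa\phi$ for all of them. The unified Higgs field $\Sigma$ may slide or may be fixed supersymmetrically.

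When the doublet messengers are decoupled, $b_L=0$ and $m_L^2=m_0^2$ to all orders.

The third family mixes strongly with its messengers, $\alpha\simeq0.7$, so resummation matters. Consider a chain of two singlet messengers with mixing $\alpha$ at each step, and neglect the light families. The weights at $q=2,1,0$ are $(1,\alpha^2,\alpha^4)/Z$, with $Z=1+\alpha^2+\alpha^4$. Equation (2.16) gives

$$\frac{A_\tau}{y_\tau}=A_0+\kappa\,\frac{2+\alpha^2}{Z}\simeq A_0+1.44\,\kappa,$$

$$m^2_{\tilde\tau_R}=m_0^2-|\kappa|^2\,\frac{\alpha^2(1+4\alpha^2+\alpha^4)}{Z^2}\simeq m_0^2-0.52\,|\kappa|^2 .$$

The corresponding values in [1] are $5a_0$ and $1.33\,m_0^2$.

For the light families we use the textures of [1]. There $\mathcal Y_{11}$ is negligible, $\mathcal Y_{12}\sim\mathcal Y_{21}\sim\varepsilon^3$ and $\mathcal Y_{22}\sim\varepsilon^2$. Each leading operator contains two flavons, and the one responsible for $\mathcal Y_{22}$ also contains $\Sigma$. Hence $\dot{\mathcal Y}-2\kappa\mathcal Y$ equals $\kappa$ times the $\Sigma$ operator if $\Sigma$ slides, and vanishes at leading order otherwise.

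The mixing angles are $\mathcal Y_{12}/\mathcal Y_{22}$ and $\mathcal Y_{21}/\mathcal Y_{22}$, and $y_ey_\mu\simeq|\mathcal Y_{12}\mathcal Y_{21}|$. The $\Gamma$ terms of (2.7) contribute only $O(\varepsilon^3)\kappa y_\mu$. For sliding $\Sigma$, the mass-basis trilinears therefore obey

$$|A_{e\mu^c}A_{\mu e^c}|=|\kappa|^2y_ey_\mu\left[1+O(\varepsilon^2)\right].$$

For fixed $\Sigma$, each of them is smaller by two powers of $\varepsilon$.

The non-universal part of $m_R^2/m_0^2$ in [1] has diagonal entries $\varepsilon^4,\varepsilon^2$ and off-diagonal entry $-3(2+4\alpha)\varepsilon^3\simeq-14\varepsilon^3$. Taken at face value, it violates (2.8) for either overall sign, so no messenger sector produces it.

## 4 An $A_4$ Model

In the Altarelli–Meloni model [18], the driving superpotential fixes $\phi_S$ and $\xi$. It leaves a single flat direction, which at leading order is

$$\phi_T\propto(0,\xi',0),\qquad t=\xi'/M .$$

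If an additional driving field makes this direction heavy, Eq. (2.12) removes the mismatch altogether. Otherwise $v$ is tangent to the vacuum curve,

$$v=\kappa_T\,t\,\partial_t\phi,$$

whatever weak effect fixes $t$. Equation (2.13) gives $\kappa_T=\kappa[1+O(\varepsilon^2)]$, where all flavon expectation values are of order $\varepsilon M$.

The $\mu$–$e$ entries that dominate in [1] come from insertions of $\phi_S$. This field does not slide, so those entries are absent. The Appendix proves the following upper bounds in the mass basis, for arbitrary operator coefficients of order one.

| | $(m_L^2)_{e\mu}$ | $(m_R^2)_{e\mu}$ | $A_{e\mu^c}/y_\mu$ | $A_{\mu e^c}/y_\mu$ |
|---|---|---|---|---|
| Ref. [1] | $m_0^2\varepsilon^2$ | $m_0^2\varepsilon^2$ | $a_0\varepsilon$ | $a_0\varepsilon^2$ |
| This work | $\lvert\kappa_T\rvert^2\varepsilon^3$ | $\lvert\kappa_T\rvert^2\varepsilon^4$ | $\kappa_T\varepsilon^3$ | $\kappa_T\varepsilon^2$ |

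The exclusion in [1] is driven by the first column. Its contribution to ${\rm BR}(\mu\to e\gamma)$ is reduced by a factor of order $\varepsilon^2|\kappa_T/m_0|^4$. For $|\kappa_T|=m_0$ and the values $\varepsilon\le0.08$ used there, this is parametrically at least two orders of magnitude. The only entry that keeps its size is $A_{\mu e^c}$, whose contribution is not enhanced by $\tan\beta$.

## 5 An $S_3$ Model

The leading driving superpotential of Meloni's model [19] is homogeneous in the flavons, and the chosen branch is a linear space. All flavons therefore slide, up to relative corrections $O(\varepsilon^2)$.

The leading Kähler corrections listed in [1] all have $N_{\rm in}=N_{\rm out}=1$. Hence

$$m^2_{L,R}=m_0^2-|\kappa|^2\left[C_{L,R}+O(\varepsilon^3)\right],$$

in place of $m_0^2(1+C_{L,R})$. Their contributions to the rates are those of [1] multiplied by $|\kappa/m_0|^4$.

With left-handed fields labeling the rows, the numbers of flavons in the Yukawa matrix are

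$$N=\begin{pmatrix}5&2&2\\4&1&1\\4&1&1\end{pmatrix},\qquad N_{ij}=n_i^L+n_j^R,\quad n^L=(1,0,0),\quad n^R=(4,1,1).$$

Regarding $n^{L,R}$ as diagonal matrices, Eq. (2.7) gives $A=A_0Y+\kappa(n^LY+Yn^R)$. The corrections to $A_{e\mu^c}$ are $O(\varepsilon^2)\kappa y_\mu$.

Since $n^L$ projects on the first flavor state, $|A_{e\mu^c}|\simeq|\kappa|y_\mu\theta_L$, where $\theta_L$ is the left-handed $e$–$\mu$ rotation. The same rotation generates the reactor angle. Equations (39) and (41) of [19] give $\theta_L=\sqrt2\sin\theta_{13}+O(\varepsilon^2)$. Therefore

$$|A_{e\mu^c}|=\sqrt2\,\sin\theta_{13}\,|\kappa|\,y_\mu\left[1+O(\varepsilon)\right]\simeq0.21\,|\kappa|\,y_\mu .\tag{5.1}$$

No order-one coefficient remains. This entry is of order $\varepsilon^2$, whereas the matrix printed in [1] has $\varepsilon^4$ in its place.

To indicate the scale, take a common bino and slepton mass $\tilde m$. The mass-insertion formula of [20], with bino couplings, gives for this contribution alone

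$${\rm BR}(\mu\to e\gamma)\simeq\frac{\pi\alpha_{\rm em}\alpha_Y^2}{48G_F^2}\,\frac{|A_{e\mu^c}/y_\mu|^2}{\tilde m^6}\simeq1.6\times10^{-11}\,\frac{|\kappa|^2}{\tilde m^2}\left(\frac{\rm TeV}{\tilde m}\right)^4 .$$

For $|\kappa|=\tilde m$, the limit of [5] corresponds to $\tilde m\simeq3$ TeV. This is only an estimate, since it omits running and interference with other insertions.

## 6 Conclusions

Tree-level non-universality is a property of the flavon vacuum, and it cannot be read off from operator dimensions alone. It decouples for heavy flavons. Along flat directions it is absent from the tree-level ground state whenever $|A_0-B_0|\le m_0$, and no larger range has this property.

When a mismatch is present, slepton masses are lowered. In Froggatt–Nielsen models the trilinears and soft masses are the mean and variance of one matrix-valued charge distribution, and they obey the sum rule (2.18).

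The effect on specific models goes in both directions. The dominant tree-level $\mu$–$e$ insertion of the $A_4$ model is suppressed, while the $S_3$ model has a large one fixed by $\theta_{13}$. Reliable exclusion limits will require combining these boundary conditions with the radiative terms of [14], which can dominate where the tree-level ones are small.

## Appendix: $A_4$ selection rules

Under $A_4\times Z_4$ the fields transform as follows [18]:

- $\phi_T\sim(\mathbf 3,i)$, $\xi'\sim(\mathbf 1',i)$, $\phi_S\sim(\mathbf 3,1)$ and $\xi\sim(\mathbf 1,1)$;
- $\ell\sim(\mathbf 3,i)$, while $e^c,\mu^c,\tau^c$ are $A_4$ singlets with $Z_4$ phases $1,i,-1$.

We allow $\mathcal Y$ and $K$ to be arbitrary covariant series in the flavons. Set $M=1$ and $D=t\partial_t$, so that $\partial_v=\kappa_TD$.

**The vacuum curve.** The $Z_4$ acts as $t\to it$, so $\phi_S$, $\xi$ and $\phi_T/t$ depend on $t$ only through $t^4$. The driving equations for $\phi_S$ and $\xi$ have a Jacobian of order $\varepsilon$. Consequently

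$$D\phi_S,\quad D\xi,\quad D(\phi_T/t)=O(\varepsilon^3).$$

The leading values of $\phi_T$ and $\xi'$ both have eigenvalue $\omega^2$ under the generator $T={\rm diag}(1,\omega^2,\omega)$. A monomial $t^p\bar t^{\,r}$ built from them has eigenvalue $\omega^{2(p-r)}$. Any other eigenvalue costs an extra power of $\varepsilon$, from $\phi_S$ or from the tilt of $\phi_T$.

**Left-handed metric.** The $Z_4$ requires $p\equiv r\pmod4$. Thus

$$K_L=K_0+|t|^2k+O(\varepsilon^4).$$

Here $K_0=1+O(\varepsilon)$ depends only on $\phi_S$ and $\xi$, and $k$ is diagonal up to $O(\varepsilon)$. Both $DK_L$ and $\bar DDK_L$ therefore have diagonal entries $O(\varepsilon^2)$ and off-diagonal entries $O(\varepsilon^3)$.

**Right-handed metric.** Adjacent families need $p-r\equiv\pm1\pmod4$. The lowest monomials are $\varepsilon t$, $\bar t^{\,3}$ and $\varepsilon t^2\bar t$, or their conjugates. The $e$–$\tau$ entry begins with $\varepsilon t^2$ and $\varepsilon\bar t^{\,2}$. Hence

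$$(K_R)_{e\mu},\ (K_R)_{\mu\tau}=O(\varepsilon^2),\qquad (K_R)_{e\tau}=O(\varepsilon^3),\qquad DK_R=O(\varepsilon^2).$$

The operator $\bar DD$ annihilates purely holomorphic and purely antiholomorphic monomials. What survives off the diagonal is at most $\varepsilon t^2\bar t$ or $t\,\overline{D\phi_S}$, and both are $O(\varepsilon^4)$. The diagonal entries of $\bar DDK_R$ are $O(\varepsilon^2)$.

**Yukawa matrix.** We have $\mathcal Y=X\,t^{\mathsf N}$ with $\mathsf N={\rm diag}(3,2,1)$. The matrix $X$ is diagonal and of order one, up to $O(\varepsilon)$ corrections, and $DX=O(\varepsilon^3)$.

By the estimates above, $t^{\mathsf N}K_R^{-1/2}t^{-\mathsf N}=1+O(\varepsilon)$, so canonical normalization preserves the form of $\mathcal Y$. The left-handed mixing angles are then $O(\varepsilon)$. The right-handed ones are $O(\varepsilon)\,y_i/y_j$ for $i<j$, hence at most $O(\varepsilon^2)$.

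**Soft terms.** Inserting these estimates in (2.6) and rotating to the mass basis gives, for $i\ne j$,

$$\Delta_{L,ij}=|\kappa_T|^2O(\varepsilon^3),\qquad \Delta_{R,ij}=|\kappa_T|^2O(\varepsilon^4).$$

Since $D\mathcal Y=(DX)X^{-1}\mathcal Y+\mathcal Y\mathsf N$, Eq. (2.7) gives

$$A_{ij}=\kappa_T\left(L_{ij}y_j+y_iR_{ij}\right).$$

Here $L$ and $R$ are the matrices $(DX)X^{-1}-(K_L^{-1}DK_L)^T$ and $\mathsf N-K_R^{-1}DK_R$, transformed to the mass basis. Their off-diagonal entries are $O(\varepsilon^3)$ and $O(\varepsilon^2)$ respectively. With $y_e/y_\mu=O(\varepsilon)$, the table of Section 4 follows.
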